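\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lev}{Lev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Punctured spheres in complex hyperbolic manifolds]{Punctured spheres in complex hyperbolic manifolds, sharp ampleness, and a K3 ball quotient compactification}
\author{Claude}
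\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study smooth toroidal compactifications $(X,D)$ of ball quotients of any dimension $n\ge2$. We show that every holomorphic sphere has at least four punctures, and that four occur only for totally geodesic curves. For neat lattices, a sphere that is not totally geodesic has at least seven. We then prove that $K_X+\alpha D$ is ample for $1-\frac{(n+1)\ell}{12}<\alpha<1$, where $\ell$ is the depth of the cusps. The constant $12$ replaces the $4\pi$ of Bakker and Tsimerman and is optimal in every dimension. Finally, we exhibit a ball quotient compactification birational to a K3 surface, answering a question of Di Cerbo and Stover.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{ball quotient compactification} $(X,D)$ is the smooth toroidal compactification of $\B^n/\Gamma$, where $n\ge2$ and $\Gamma\subset\PU(n,1)$ is a torsion-free nonuniform lattice whose parabolic elements are unipotent. The ball has holomorphic sectional curvature $-1$. We call $\Gamma$ \emph{neat} if it is the image of a neat subgroup of $\SU(n,1)$.

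For $n=2$, Di Cerbo and Stover \cite{DS} proved that no smooth rational curve on $X$ restricts to a $3$-punctured sphere in $X\ssm D$. They also proved that $K_X+\alpha D$ is ample for $\alpha\in(\frac14,1)$, and that this range is sharp. Our goal is to carry both results to all dimensions.

By a \emph{$k$-punctured sphere} we mean any nonconstant morphism $f:\pp^1\to X$ for which $f^{-1}(D)$ has $k$ points. It need not be an embedding, an immersion, or transverse to $D$. Its \emph{span} is the dimension of the smallest totally geodesic subball of $\B^n$ containing a lift of $f(\pp^1)\ssm D$. Thus $f$ has span one exactly when its image is totally geodesic.

\begin{theorem}\label{thm:spheres}
Let $f$ be a $k$-punctured sphere of span $m$ in a ball quotient compactification $(X,D)$ of dimension $n\ge2$.
\begin{enumerate}
\item We have $k\ge m+3$. In particular, there are no $3$-punctured spheres.
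\item If $k=4$, then $f$ is the normalization of a totally geodesic curve, it is transverse to $D$, and $\deg f^*K_X=n-3$.
\item If $m<n$, or if $\Gamma$ is neat, then $k\ge3m+1$.
\end{enumerate}
In every dimension there are neat lattices with spheres of type $(m,k)=(1,4)$, and neat lattices with spheres of type $(m,k)=(2,7)$.
\end{theorem}

The proof, given in \S\ref{sec:spheres}, uses the monodromy of $f$ in place of the classification of surfaces. Spheres of type $(1,4)$ in all dimensions were found by Memariansorkhabi and Yeung \cite{MY}.

\medskip

Our second result involves the \emph{depth} $\ell(X)$. This is the largest $\ell$ for which the cusps have embedded, pairwise disjoint horoball neighborhoods whose boundaries have circle fibers of length $\ell$. It is called the uniform depth in \cite{BT}.

\begin{theorem}\label{thm:ample}
Let $(X,D)$ be a ball quotient compactification of dimension $n\ge2$. Then $K_X+\alpha D$ is ample whenever
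\[
1-\frac{(n+1)\,\ell(X)}{12}<\alpha<1 .
\]
For every $n\ge2$ and every integer $N\ge3$, there is an $X$ of dimension $n$ and depth $N$ for which these are the only $\alpha$ with $K_X+\alpha D$ ample.
\end{theorem}

\begin{corollary}\label{cor:ample}
Let $(X,D)$ be a ball quotient compactification of dimension $n\ge2$.
\begin{enumerate}
\item $K_X+\alpha D$ is ample for $\alpha\in[1-\frac{n+1}{6},1)$.
\item If $\Gamma$ is arithmetic, it is ample for $\alpha\in(1-\frac{\sqrt5\,(n+1)}{12},1)$.
\item If $\ell(X)\ge3$, it is ample for $\alpha\in(1-\frac{n+1}{4},1)$, and this range is sharp in every dimension.
\item If $X$ contains a $k$-punctured sphere, then $\ell(X)\le6-\frac{12}{k}$.
\end{enumerate}
\end{corollary}

We summarize the earlier work. G.~Di Cerbo and L.~F.~Di Cerbo obtained the range $(\frac13,1)$ in \cite{DD15}, and the range $(0,1)$ for $n\ge3$ in \cite{DD17}. Bakker and Tsimerman \cite{BT} proved the first assertion of Theorem \ref{thm:ample} with $4\pi$ in place of $12$, which gives the uniform range $(1-\frac{n+1}{2\pi},1)$. Recently Memariansorkhabi and Yeung \cite{MY} showed, for neat lattices, that $K_X$ is ample when $n\ge4$ and that this can fail when $n=3$. Theorem \ref{thm:ample} improves the bound in terms of depth in every dimension. Corollary \ref{cor:ample} improves the uniform range for $n\ge6$, and for $n\ge5$ in the arithmetic case.

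Bakker and Tsimerman modify the Bergman metric by a function of the height at the nearest cusp. In \S\ref{sec:ample} we use a function of the heights at the \emph{two} nearest cusps, built from Dedekind's $\eta$. For totally geodesic curves, the resulting inequality is the classical bound $3/\pi$ on the density of horoball packings of the hyperbolic plane \cite{Bor}. The passage from $2\pi$ to $6$ parallels the theorem of Agol \cite{Ago} and Lackenby \cite{Lac} on Dehn filling, and the slope $12$ parallels Shepherd-Barron's theorem on $\mathcal A_g$ \cite{SB}.

\medskip

Di Cerbo and Stover asked whether a ball quotient compactification can be birational to a K3 surface \cite[\S1]{DS}. In \S\ref{sec:K3} we use the results above to show that it can.

\begin{theorem}\label{thm:K3}
Let $\Gamma$ be the principal congruence subgroup of level $\sqrt{-7}$ in the Picard modular group of $\mathbb Q(\sqrt{-7})$. The compactification $X$ of $\B^2/\Gamma$ is the blowup of a K3 surface at $24$ distinct points. Each exceptional curve meets $D$ transversally in seven points and is not totally geodesic.
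\end{theorem}

By contrast, all exceptional curves are totally geodesic when $X$ is birational to an Abelian or bielliptic surface \cite[Thm.\ 1.3]{DS}. The group $\Gamma$ was studied by Deraux \cite{Der}, and invariants of principal congruence Picard modular surfaces are computed in \cite{Hol, Dza}. To our knowledge, this $X$ has not been identified before. Naruki realized a K3 surface as a quotient of $\B^2$ by a cocompact lattice with torsion (see \cite[Thm.\ 3.1]{Uji}), which is a different phenomenon.

We end by saying what we do not prove. One would like the range $(1-\frac{n+1}{4},1)$ with no hypothesis on the depth. It holds for $n=2,3$ by \cite{DS, DD17}, and for $\ell(X)\ge3$ by Corollary \ref{cor:ample}. We have not decided the remaining case, $n\ge4$ and $2<\ell(X)<3$. We also do not know whether Theorem \ref{thm:spheres}(3) is sharp for $m\ge3$, or whether Enriques or ruled surfaces can occur as compactifications.

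\section{Punctured spheres and their monodromy}\label{sec:spheres}

We begin with notation and standard facts, for which see \cite{Mok}, \cite{Mum} and \cite[\S2]{BT}. Equip $\cc^{n+1}$ with a hermitian form of signature $(n,1)$, linear in the first variable, and let $\B^n$ be the set of negative lines. For a null vector $p\ne0$, put
\[
T_p(v)=v+i\la v,p\ra p,\qquad y_p([v])=-\frac{\la v,v\ra}{2|\la v,p\ra|^2}.
\]
There are Siegel coordinates $(\tau,\zeta)\in\cc\times\cc^{n-1}$ in which the \emph{height} $y_p$ is $\im\tau-|\zeta|^2$ and $T_p$ is the vertical translation $\tau\mapsto\tau+1$. Note that $T_p^j=T_{\sqrt j\,p}$ for $j>0$.

We call $p$ a \emph{cusp vector} if $T_p$ generates the group of vertical translations in $\Gamma$ fixing $[p]$. Every parabolic fixed point has a cusp vector, unique up to a unit scalar. Then $(e^{2\pi i\tau},\zeta)$ are local coordinates along the corresponding component $D_i=\{e^{2\pi i\tau}=0\}$ of $D$. Each $D_i$ is an abelian variety with negative normal bundle. A complex geodesic ending at $[p]$ has the form $\zeta=\mathrm{const}$, so the normalization of a totally geodesic curve is transverse to $D$.

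Set $L=\frac1{n+1}(K_X+D)$. The Bergman metric induces a metric on $L$ with local weight $-\log y_p$ near $D_i$. The class $L$ is numerically trivial on $D$, and for a map $f$ from a compact curve with image not in $D$,
\[
\deg f^*L=\frac{\operatorname{Area}(f)}{4\pi}.
\]

At a point $[v]$ with $\la v,v\ra=-1$, write $p=b_p(v+e_p)$ with $e_p\in v^\perp$ a unit vector. Then $y_p=1/(2|b_p|^2)$, and so
\begin{equation}\label{eq:angle}
|1-\la e_p,e_q\ra|=2\,|\la p,q\ra|\sqrt{y_py_q}.
\end{equation}
Hence $\max y_py_q=|\la p,q\ra|^{-2}$ for independent $p,q$. The circle fibers of the horosphere $y_p=1/\ell$ have length $\ell$. Therefore
\[
\ell(X)=\min|\la p,q\ra|,
\]
taken over independent cusp vectors. The minimum is attained because cusp stabilizers act cocompactly on horospheres.

The following is a slight sharpening of Shimizu's lemma; compare \cite{Par}.

\begin{lemma}\label{lem:gap}
Let $p,q$ be independent null vectors such that $T_p,T_q$ represent elements of $\Gamma$, and let $c=|\la p,q\ra|^2$. Then $c>4$, and $1$ is the only eigenvalue of $T_pT_q$ of modulus one. If $\Gamma$ is arithmetic, then $c\in\zz$.
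\end{lemma}

\begin{proof}
The product $T_pT_q$ is the identity on $\{p,q\}^\perp\neq0$. On the span of $p$ and $q$ it has characteristic polynomial $t^2+(c-2)t+1$, and $c>0$. If $c\le4$, all its eigenvalues have modulus one and they are not all equal. It is then a nontrivial elliptic element or a parabolic element that is not unipotent, and $\Gamma$ contains neither. So $c>4$, and the two roots are real and of modulus different from one.

A nonuniform arithmetic lattice preserves a $\zz$-lattice in the Lie algebra. Thus $|\tr g|^2=1+\tr\operatorname{Ad}g$ is an integer for each unitary $g$ representing an element of $\Gamma$. Taking $g=T_pT_q$ and $g=T_p^2T_q$ shows that $(n+1-c)^2$ and $(n+1-2c)^2$ are integers. Hence $c$ is rational, and then it is an integer.
\end{proof}

Now let $f$ be a $k$-punctured sphere of span $m$. Let $U=\pp^1\ssm f^{-1}(D)$, and let $F:\widetilde U\to\B^n$ be a lift of $f$. Since $\B^n$ is bounded, $k\ge3$. A loop around a puncture maps to a positive power of $T_p$ for some cusp vector $p$. The standard generators of $\pi_1(U)$ therefore give null vectors $p_1,\dots,p_k$ and a scalar $\mu$ with
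\begin{equation}\label{eq:relation}
T_{p_1}T_{p_2}\cdots T_{p_k}=\mu\cdot\mathrm{id},\qquad\mu^{n+1}=1.
\end{equation}

\begin{lemma}\label{lem:span}
The linear span $W$ of $p_1,\dots,p_k$ has signature $(m,1)$, the image of $F$ lies in $\pp(W)$, and the $T_{p_j}$ act irreducibly on $W$. If $m<n$ or $\Gamma$ is neat, then $\mu=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:relation} the $p_j$ are not all proportional. So $W$ contains a negative vector and $W^\perp$ is positive definite. Write $v''$ for the component of $v$ in $W^\perp$. The function $-\la v'',v''\ra/\la v,v\ra$ on $\B^n$ is nonnegative, plurisubharmonic, and invariant under every $T_{p_j}$. It therefore induces a subharmonic function on $U$.

Near the $j$th puncture, normalize $\la v,p_j\ra=1$. Since $p_j\in W$, the vector $v''$ depends only on the bounded coordinate $\zeta$, while $-\la v,v\ra\to\infty$. So the function tends to zero at each puncture, and it vanishes by the maximum principle. Thus $F$ maps into $\pp(W)$. Each $[p_j]$ is a limit of values of $F$, so no smaller subspace has this property, and $\dim W=m+1$.

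A nonzero invariant subspace of $W$ is not orthogonal to all the $p_j$, so it contains one of them. Independent null vectors are never orthogonal, so it contains all of them.

If $m<n$, evaluating \eqref{eq:relation} on $W^\perp$ gives $\mu=1$. A neat subgroup of $\SU(n,1)$ mapping onto $\Gamma$ contains each $T_{p_j}$ up to a root of unity. It therefore contains $T_{p_j}$ itself, hence $\mu\cdot\mathrm{id}$, and again $\mu=1$.
\end{proof}

\begin{proposition}\label{prop:hodge}
If $\mu=1$, then $d=\deg f^*L$ is an integer, $d\ge m$, and $k\ge2d+m+1$.
\end{proposition}

\begin{proof}
The $T_{p_j}|_W$ define a local system $\mathbb W$ of rank $m+1$ on $U$ with unipotent local monodromy. The negative line subbundle $\mathcal L$ given by $F$ makes it a polarized complex variation of Hodge structure of weight one. Deligne's canonical extension $\mathcal W$ has degree zero. The subbundle $\mathcal L$ extends to $\mathcal W$, with a local generator at the $j$th puncture of squared norm comparable to $y_{p_j}$. Hence $\deg\mathcal L=d$.

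Let $\iota:U\to\pp^1$ be the inclusion and $H^r=H^r(\pp^1,\iota_*\mathbb W)$. We apply Zucker's theorem \cite[Thm.\ 7.12]{Zuc} to $\mathbb W\oplus\overline{\mathbb W}$. It says that the Hodge spectral sequence for $H^r$ degenerates. In our situation the extreme graded pieces are
\[
\operatorname{Gr}^0H^r=H^r(\pp^1,\mathcal W/\mathcal L),\qquad
\operatorname{Gr}^2H^1=H^0(\pp^1,\mathcal L\otimes K_{\pp^1}).
\]
By irreducibility $H^0=H^2=0$. Each local monodromy fixes a hyperplane of $W$, so the Euler characteristic gives
\[
\dim H^1=(k-2)(m+1)-km=k-2m-2.
\]
Since $H^0=0$, the bundle $\mathcal W/\mathcal L$ has no sections. It has rank $m$ and degree $-d$, so Riemann--Roch gives $\dim\operatorname{Gr}^0H^1=d-m$. In particular $d\ge m$. Finally $\dim\operatorname{Gr}^2H^1=d-1$, whence $(d-m)+(d-1)\le k-2m-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}(1)--(3)]
If $\mu=1$, Proposition \ref{prop:hodge} gives $k\ge3m+1\ge m+3$. With Lemma \ref{lem:span}, this proves (3).

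To finish (1), suppose that $\mu\ne1$, so that $m=n$. We use a dimension count in the spirit of Scott's inequality \cite{Sco}. If $k\le n+2$, some nonzero vector is orthogonal to $p_3,\dots,p_k$. By \eqref{eq:relation} it is an eigenvector of $T_{p_1}T_{p_2}$ with eigenvalue $\mu$. This is impossible if $p_1$ and $p_2$ are proportional, and it contradicts Lemma \ref{lem:gap} if they are not. Hence $k\ge m+3$.

If $k=4$, then $m=1$ by (1), so the image of $f$ is totally geodesic. Its normalization has $k'\ge4$ punctures. If $f$ has degree $\delta$ onto its image, Riemann--Hurwitz gives $k-2\ge\delta(k'-2)$. So $\delta=1$, and $f$ is the normalization, which is transverse to $D$. Since $m<n$, Proposition \ref{prop:hodge} applies and gives $d=1$. Thus $\deg f^*K_X=(n+1)-4$, proving (2).
\end{proof}

The examples of types $(1,4)$ and $(2,7)$ appear at the ends of \S\ref{sec:ample} and \S\ref{sec:K3}.

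\section{The ampleness range}\label{sec:ample}

We prove a version of Theorem \ref{thm:ample} in which the cusp neighborhoods may have different sizes.

\begin{theorem}\label{thm:weighted}
Let $\ell_i>0$ be numbers such that $\ell_i\ell_j\le|\la p,q\ra|^2$ for all independent cusp vectors $p$ and $q$ lying over $D_i$ and $D_j$, including the case $i=j$. Then
\[
M=L-\sum_i\frac{\ell_i}{12}D_i
\]
is nef. Every irreducible curve $C$ with $M\cdot C=0$ is totally geodesic.
\end{theorem}

For each parabolic fixed point over $D_i$, choose a cusp vector and divide it by $\sqrt{\ell_i}$. Call the resulting set $\mathcal P$. Distinct $p,q\in\mathcal P$ satisfy $|\la p,q\ra|\ge1$, so $y_py_q\le1$. On a compact set, only finitely many of the heights $y_p$ exceed a given positive number.

Put $s_p=\log y_p$, and write $\Lev\phi=\sum\phi_{j\bar k}\xi_j\bar\xi_k$ for the Levi form of a function $\phi$ on a tangent vector $\xi$. The form $\Lev(-s_p)$ does not depend on $p$. We always scale $\xi$ so that it equals $1$, and we set
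\[
a_p=\partial s_p(\xi),\qquad h_p=1-|a_p|^2.
\]

\begin{lemma}\label{lem:horoballs}
Let $p,q,r\in\mathcal P$ be distinct. At every point of $\B^n$:
\begin{enumerate}
\item $h_p\ge0$ and $|a_p-a_q|^2\ge4y_py_q-4\sqrt{y_py_q\,h_ph_q}$;
\item if $y_p\ge y_q$ and $y_p/y_q-y_p^2<\frac14$, then $y_r<y_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the notation of \eqref{eq:angle}. For $\xi\in v^\perp$, the restriction of $s_p$ to $t\mapsto[v+t\xi]$ is
\[
\log(1-|t|^2|\xi|^2)-\log|1-t\la\xi,e_p\ra|^2+\mathrm{const}.
\]
So our scaling means that $|\xi|=1$, and $a_p=\la\xi,e_p\ra$. The component of $e_p$ orthogonal to $\xi$ has squared length $h_p$. By \eqref{eq:angle} and Cauchy--Schwarz,
\[
2\sqrt{y_py_q}\le|1-\bar a_pa_q|+\sqrt{h_ph_q}.
\]
Also $|1-\bar a_pa_q|^2=|a_p-a_q|^2+h_ph_q$. If $\sqrt{h_ph_q}\le2\sqrt{y_py_q}$, then (1) follows by rearranging and squaring. Otherwise its right side is negative.

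For (2), note that $|e_p-e_q|^2\ge|1-\la e_p,e_q\ra|^2\ge4y_py_q$, and likewise for the other pairs. Suppose that $y_r\ge y_q$. Then $\re\la e_p,e_q\ra$ and $\re\la e_p,e_r\ra$ are both at most $1-2y_py_q$. This number is negative, because the hypothesis gives $1-y_py_q<\frac14$. Hence
\[
4(2y_py_q-1)^2\le|e_q+e_r|^2=4-|e_q-e_r|^2\le4-4y_q^2.
\]
This simplifies to $y_p/y_q-y_p^2\ge\frac14$, a contradiction.
\end{proof}

\noindent\textbf{The comparison function.}
For $\lambda=x+iy$ in the upper half plane, let
\[
H(\lambda)=\log\big(y\,|\eta(\lambda)|^4\big).
\]
This function is invariant under $\SL_2(\zz)$ and under $\lambda\mapsto-\bar\lambda$. So $H_x=0$ on the line $x=\frac12$, and $\varrho=e^{\pi i/3}$ is a critical point. Let $\mathcal F=\{0\le x\le\frac12,\ |\lambda|\ge1\}$.

Given $y_1\ge y_2>0$ with $y_1y_2\le1$, put $s_j=\log y_j$ and $w=y_1/y_2-y_1^2\ge0$. Define
\[
\Psi(s_1,s_2)=H(\lambda),\qquad
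\lambda=\min\big(\sqrt w,\tfrac12\big)+i\max\big(y_1,\tfrac{\sqrt3}2\big)\in\mathcal F,
\]
and extend $\Psi$ symmetrically to the half plane $s_1+s_2\le0$. There are three regions.
\begin{enumerate}
\item[(I)] $w<\frac14$. Here $y_1=\im\lambda$ and $y_2=\im(-1/\lambda)$.
\item[(II)] $w\ge\frac14$ and $y_1>\frac{\sqrt3}2$. Here $\Psi$ depends only on $y_1$.
\item[(III)] $y_1\le\frac{\sqrt3}2$. Here $\Psi=H(\varrho)$.
\end{enumerate}
In (I), $\Psi$ is real analytic up to the boundary, because $H$ is even in $x$. It is also analytic across the diagonal, because $\lambda\mapsto1/\bar\lambda$ preserves $H$ and exchanges $y_1$ and $y_2$. The vanishing of $H_x$ on $x=\frac12$ and of $dH$ at $\varrho$ shows that first derivatives agree where two regions meet. Thus $\Psi$ is locally $C^{1,1}$.

At each point of $\B^n$, let $y_p\ge y_q$ be the two largest heights and set $\psi=\Psi(s_p,s_q)$. This function is $\Gamma$-invariant.

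We check that $\psi$ is locally $C^{1,1}$. Let
\begin{align*}
\Psi_0(s)&=H\big(\tfrac12+i\max(e^s,\tfrac{\sqrt3}2)\big)-H(\varrho),\\
\Psi_1(s_1,s_2)&=\Psi(s_1,s_2)-H(\varrho)-\Psi_0(s_1)-\Psi_0(s_2).
\end{align*}
If $y_2>\frac{\sqrt3}2$, then $w<\frac14$. So $\Psi_1$ vanishes outside (I). By Lemma \ref{lem:horoballs}(2), only the two largest heights can form a pair in (I). In particular all other heights are at most $\frac{\sqrt3}{2}$. Therefore
\[
\psi=H(\varrho)+\sum_p\Psi_0(s_p)+\sum_{\{p,q\}}\Psi_1(s_p,s_q),
\]
which is a locally finite sum of locally $C^{1,1}$ functions.

\medskip

Put $z=2\pi x$ and $u=2\pi y$. With $E_2$ the normalized Eisenstein series of weight two, define
\begin{equation}\label{eq:g}
g=\re E_2(\lambda)-\frac yx\im E_2(\lambda),\qquad
P=-\frac1z\frac{\partial g}{\partial z},\qquad R=-\frac{\partial g}{\partial u}.
\end{equation}
These extend analytically across $x=0$. The following inequalities are proved in the Appendix.

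\begin{lemma}\label{lem:estimates}
On $\mathcal F$ we have $P>0$, $|R|\le uP$, and $z^2P^2+R^2<2gP$. In particular $g>0$. Moreover $R>0$ when $x=\frac12$.
\end{lemma}

\begin{proposition}\label{prop:psh}
For each $p\in\mathcal P$, the function $\Phi=\psi-s_p$ is plurisubharmonic on $\B^n$. Near any point with $y_p>1$, so is $\Phi+\varepsilon y_p$ for small $\varepsilon>0$.
\end{proposition}

\begin{proof}
Since $\Phi$ is locally $C^{1,1}$, it is enough to estimate $\Lev\Phi$ almost everywhere. So we may work at an interior point of one of the three regions. Changing $p$ does not change $\Lev\Phi$, so let $y_p\ge y_q$ be the two largest heights. With $\partial_j=\partial/\partial s_j$, put
\[
c=1-\partial_1\Psi-\partial_2\Psi,\qquad A_j=\partial_jc,\qquad B=-\partial_1\partial_2\Psi.
\]
The chain rule gives
\begin{equation}\label{eq:levi}
\Lev\Phi=c-A_1|a_p|^2-A_2|a_q|^2+B\,|a_p-a_q|^2.
\end{equation}
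In (III) this equals $1$.

In (I), write $\nu=u^2+z^2$. Then $y_1y_2=u^2/\nu$ and
\[
\partial_2=-\frac{\nu}{2z}\,\partial_z,\qquad
\partial_1+\partial_2=u\,\partial_u-\frac{u^2}{z}\,\partial_z.
\]
Since $(\log\eta^4)'=\frac{\pi i}3E_2$, we obtain $c=\frac u6\,g$.

Formula \eqref{eq:levi} also applies in the upper half plane itself, with heights $\im\lambda$ and $\im(-1/\lambda)$. There $|a_p|=|a_q|=1$ and $|a_p-a_q|^2=4y_1y_2$, and $\Phi=\log|\eta|^4$ is harmonic. This yields the identity
\begin{equation}\label{eq:harmonic}
4y_1y_2B=A_1+A_2-c.
\end{equation}
Differentiating $c$ and using \eqref{eq:harmonic}, we find
\[
A_2=\frac{u\nu}{12}P,\qquad
A_1=\frac u6\Big(g-uR+\frac{u^2-z^2}2P\Big),\qquad
4y_1y_2B=\frac{u^2}6(uP-R).
\]
Consequently
\[
A_1A_2-4y_1y_2B^2=\frac{u^2\nu}{144}\big(2gP-z^2P^2-R^2\big).
\]
By Lemma \ref{lem:estimates}, this is positive, $A_2>0$, and $B\ge0$. Now \eqref{eq:levi}, \eqref{eq:harmonic} and Lemma \ref{lem:horoballs}(1) give
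\begin{align*}
\Lev\Phi&=A_1h_p+A_2h_q+B\big(|a_p-a_q|^2-4y_1y_2\big)\\
&\ge A_1h_p+A_2h_q-4B\sqrt{y_1y_2\,h_ph_q}\\
&\ge\Big(A_1-\frac{4y_1y_2B^2}{A_2}\Big)h_p\ \ge\ 0.
\end{align*}

In (II) we again have $c=\frac u6g$, now evaluated on $x=\frac12$. Here $A_2=B=0$ and $A_1=c-\frac{u^2}6R$. So
\[
\Lev\Phi=c\,h_p+\frac{u^2}6R\,|a_p|^2\ge c\,h_p\ge0.
\]

In both (I) and (II), the coefficient of $h_p$ in the lower bound is continuous and positive on $\mathcal F$. Since $\Lev y_p=-y_ph_p$, and $y_p$ is the largest height wherever $y_p>1$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Multiply the metric on $L|_{X\ssm D}$ by $e^{-\psi}$. By Proposition \ref{prop:psh}, the new metric has semipositive curvature. Take Siegel coordinates for some $p\in\mathcal P$ over $D_i$, so that $D_i$ has local equation $t=e^{2\pi i\tau/\ell_i}$. Near $D_i$ the weight of the new metric is
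\[
\Phi=\log|\eta(x+iy_p)|^4=-\frac\pi3y_p+o(1)
=\frac{\ell_i}{12}\log|t|^2+\frac\pi3|\zeta|^2+o(1).
\]
We therefore obtain a continuous metric on $M$. Its local weights are plurisubharmonic off $D$, hence everywhere. So $M\cdot C\ge0$ for every curve $C$.

Suppose that $M\cdot C=0$. Then $C$ is not contained in $D$, because $M|_D$ is ample. It meets $D$, because otherwise $M\cdot C=L\cdot C>0$. The weight $\Phi$ is harmonic along $C\ssm D$. By the second assertion of Proposition \ref{prop:psh}, $y_p=\im\tau-|\zeta|^2$ is subharmonic along $C$ near a point of $C\cap D$. This forces $\zeta$ to be constant on a branch of $C$, so $C$ is totally geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ample}]
Taking all $\ell_i=\ell(X)$ shows that $L-\frac{\ell(X)}{12}D$ is nef. By \cite[Thm.\ 1.1]{DD15}, $L-\varepsilon D$ is ample for small $\varepsilon>0$. By convexity, $L-tD$ is ample for $0<t<\ell(X)/12$. The first assertion follows, since
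\[
K_X+\alpha D=(n+1)\Big(L-\frac{1-\alpha}{n+1}D\Big).
\]

For sharpness, give $\zz[i]^{n+1}$ the unimodular form
\[
\la v,v\ra=i(v_1\bar v_2-v_2\bar v_1)+|v_3|^2+\dots+|v_{n+1}|^2.
\]
Let $\Gamma$ be the principal congruence subgroup of level $N\ge3$ in its special unitary group. It is neat. The eigenvalues of a parabolic element are roots of unity by Kronecker's theorem, so all parabolic elements are unipotent.

Let $v$ be a primitive null vector. By unimodularity, $\mathrm{id}+it\la\cdot,v\ra v$ with $t$ real lies in $\Gamma$ exactly when $t\in N\zz$. So the cusp vectors are the $\sqrt N\,v$. It follows that $\ell(X)=N$, the minimum being attained by the first two basis vectors.

The level $N$ subgroup of $\SL_2(\zz)$, acting on the first two coordinates, lies in $\Gamma$. This gives a totally geodesic map $f:X(N)\to X$ from the modular curve. Let $\delta$ be the degree of $X(N)\to X(1)$. The area of $f$ is $\pi\delta/3$. There are $\delta/N$ cusps, each of width $N$, so $f$ meets $D$ transversally at each of them. Hence
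\[
\deg f^*L=\frac\delta{12},\qquad\deg f^*D=\frac\delta N.
\]
Thus $L-tD$ is not ample for $t\ge N/12$. For $t\le0$ it is not ample on $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ample}]
By Lemma \ref{lem:gap}, $\ell(X)>2$, and $\ell(X)\ge\sqrt5$ if $\Gamma$ is arithmetic. So (1)--(3) follow from Theorem \ref{thm:ample}. By the Schwarz lemma, a $k$-punctured sphere $f$ has area at most $2\pi(k-2)$. Therefore
\[
\frac{k-2}2\ge\deg f^*L\ge\frac{\ell(X)}{12}\,k,
\]
which is (4).
\end{proof}

The spheres $X(3)$, $X(4)$ and $X(5)$, with $4$, $6$ and $12$ punctures, give equality in Corollary \ref{cor:ample}(4) in every dimension. The first has type $(m,k)=(1,4)$, as in \cite{MY}.

\section{A K3 compactification}\label{sec:K3}

Let $\theta=i\sqrt7$ and $\OO=\zz[\frac{1+\theta}2]$. Give $\OO^3$ the form $v_1\bar v_3+|v_2|^2+v_3\bar v_1$, and let $G$ be its special unitary group. The units of $\OO$ are $\pm1$, so $G$ is isomorphic to the Picard modular group $\PU(2,1;\OO)$. Let $\Gamma$ be the kernel of reduction modulo $\theta$. We use three known facts.
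\begin{itemize}
\item $\B^2/G$ has one cusp, since $\OO$ has class number one \cite{Zin}.
\item $\B^2/G$ has orbifold Euler number $-\frac1{16}L(-2,\chi_{-7})=\frac17$; see \cite[Thm.\ 4.1]{Sto}.
\item $\Gamma$ has index $336$ in $G$ \cite{Der}.
\end{itemize}

The eigenvalues of elements of $\Gamma$ are congruent to $1$ modulo $\theta$. No root of unity other than $1$ has this property, because $1-e^{2\pi i/7}$ has $7$-adic valuation $\frac16<\frac12$. So $\Gamma$ is neat, and as in \S\ref{sec:ample} its parabolic elements are unipotent. Let $(X,D)$ be the compactification of $\B^2/\Gamma$.

\begin{lemma}\label{lem:invariants}
We have $K_X\cdot D=168$, $K_X^2=-24$, and $\chi(\OO_X)=2$.
\end{lemma}

\begin{proof}
The stabilizer in $G$ of the line through $(1,0,0)$ is generated by $\operatorname{diag}(-1,1,-1)$ and the matrices
\[
\begin{pmatrix}1&-\bar b&a\\0&1&b\\0&0&1\end{pmatrix},\qquad a,b\in\OO,\quad a+\bar a+|b|^2=0.
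\]
Every $b\in\OO$ occurs, so the stabilizer has image of order $14$ modulo $\theta$. Thus $D$ has $336/14=24$ components.

The cusp group of $\Gamma$ consists of these matrices with $a,b\in\theta\OO$. Every $b\in\theta\OO$ occurs, since the trace maps $\theta\OO$ onto $7\zz$. The center is generated by $(a,b)=(\theta,0)$. The commutator of the elements with $b=\theta$ and $b=\theta\frac{1+\theta}2$ is $(\pm7\theta,0)$. So each component of $D$ has self-intersection $-7$ by \cite[Prop.\ 4.2.12]{Hol}. Adjunction gives $K_X\cdot D=-D^2=168$.

Next, $e(X)=e(X\ssm D)=336/7=48$, and $(K_X+D)^2=3\cdot48$ by proportionality. Hence $K_X^2=144+D^2=-24$. Noether's formula gives $\chi(\OO_X)=2$.
\end{proof}

The cusp vectors of $\Gamma$ are $p=7^{1/4}v$ with $v\in\OO^3$ primitive and null, and then $T_p=\mathrm{id}+\theta\la\cdot,v\ra v$. Each component of $D$ determines an isotropic line in $\OO^3/\theta\OO^3=\ff_7^3$, spanned by the reduction of $v$.

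\begin{lemma}\label{lem:seven}
Every exceptional curve of the first kind $E\subset X$ satisfies $D\cdot E\ge7$.
\end{lemma}

\begin{proof}
We have $D\cdot E=3L\cdot E+1$, and $L\cdot E$ is a positive integer by Proposition \ref{prop:hodge}. Suppose that $L\cdot E=1$. Then $D\cdot E=4$, so by Theorem \ref{thm:spheres} $E$ is a totally geodesic $4$-punctured sphere transverse to $D$. Relation \eqref{eq:relation} reads
\[
\prod_{j=1}^4\big(\mathrm{id}+\theta\la\cdot,v_j\ra v_j\big)=\mathrm{id},
\]
where the $v_j$ are primitive null vectors spanning a plane. Reducing modulo $\theta^2$ gives $\sum_j\la\cdot,v_j\ra v_j=0$ on $\ff_7^3$.

The reductions of the $v_j$ lie in a plane of $\ff_7^3$, which contains at most two isotropic lines. The contribution of each line to the sum must vanish separately. No sum of one or two nonzero squares is zero in $\ff_7$. So all four $v_j$ reduce into the same line $\Lambda$.

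Put $\ell_i=7$ for the components of $D$ that determine $\Lambda$, and $\ell_i=1$ for the others. Independent cusp vectors satisfy $|\la p,q\ra|^2=7|\la v,v'\ra|^2\ge7$. This is at least $49$ if $v$ and $v'$ both reduce into $\Lambda$, because then $\theta$ divides $\la v,v'\ra$. So Theorem \ref{thm:weighted} applies and gives $1=L\cdot E\ge28/12$, which is absurd.
\end{proof}

We now evaluate $K_X\cdot D$ a second way, as in the proof of \cite[Thm.\ 1.3]{DS}.

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Since $\chi(\OO_X)=2$, we have $p_g(X)\ge1$. So there is a sequence of $s$ blowups $\beta:X\to Y$ with $K_Y$ nef, and $s=K_Y^2+24\ge24$. Write
\[
K_X=\beta^*K_Y+E_1+\dots+E_s,
\]
where the $E_j$ are the total transforms of the exceptional curves. Each $E_j$ is an effective sum of rational curves, at least one of which is an exceptional curve of the first kind on $X$. Every rational curve meets $D$ positively. Lemmas \ref{lem:invariants} and \ref{lem:seven} give
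\[
168=K_X\cdot D=\beta^*K_Y\cdot D+\sum_jE_j\cdot D\ge7s\ge168.
\]
So equality holds throughout. Thus $s=24$, $K_Y^2=0$, $\beta^*K_Y\cdot D=0$, and each $E_j$ is irreducible with $D\cdot E_j=7$. In particular, $\beta$ is the blowup of $24$ distinct points.

The class $\beta^*K_Y$ has square zero and is orthogonal to $K_X+D$, which has positive square. By the Hodge index theorem, $K_Y$ is numerically trivial. Since $\chi(\OO_Y)=2$, the surface $Y$ is K3.

Finally, $L\cdot E_j=2$, so $E_j\ssm D$ has area $8\pi$. If $E_j$ were totally geodesic, it would be transverse to $D$, so it would have seven punctures and area $10\pi$. Hence $E_j$ has span two. By Theorem \ref{thm:spheres}(3) it has at least seven punctures. Since $D\cdot E_j=7$, it has exactly seven, and each intersection is transverse.
\end{proof}

For $n>2$, add to $\OO^3$ an orthogonal summand $\OO^{n-2}$ with the standard positive form. The level $\theta$ subgroup of the larger special unitary group is neat and contains $\Gamma$. The curves $E_j$ map to spheres of type $(m,k)=(2,7)$ in its compactification. This completes the proof of Theorem \ref{thm:spheres}.

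\section*{Appendix: Proof of Lemma \ref{lem:estimates}}

On $\mathcal F$ we have $0\le z\le\pi$, $u\ge\pi\sqrt3$ and $u^2+z^2\ge4\pi^2$. Put
\[
S(z)=\frac{\sin z}z,\qquad J(z)=\frac{\sin z-z\cos z}{z^3},
\]
so that $S'=-zJ$ and $\cos z=S-z^2J$. For $0\le z\le\pi$ and integers $j\ge1$, we claim:
\begin{enumerate}
\item[(a)] $0\le S\le(3-z^2/5)J$;
\item[(b)] $|S(jz)|\le S(z)$ and $|J(jz)|\le J(z)\le\frac13$;
\item[(c)] $S+z^2J\le\sqrt2$.
\end{enumerate}

The upper bound in (a) says that $(15-6z^2)\sin z-(15z-z^3)\cos z\ge0$. Applying $z^{-1}d/dz$ three times to the left side gives $\sin z$, and the function vanishes at $0$ at each stage. This proves (a).

For (b), use $|\sin jz|\le j\sin z$. By (a), $J'=(S-3J)/z\le0$, so $J$ decreases from $\frac13$ to $\pi^{-2}$ on $[0,\pi]$. For $t\ge\pi$ we have $|\sin t-t\cos t|\le2t-\pi\le t^3/\pi^2$, so $|J(t)|\le\pi^{-2}$.

For (c), the function $S+z^2J=2S-\cos z$ equals $1$ at both endpoints. At an interior critical point $S=2J$, so $\cos z=(1-z^2/2)S$ and $S^2(1+z^4/4)=1$. The value there is $(1+z^2/2)S\le\sqrt2$.

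\medskip

From \eqref{eq:g} and $E_2=1-24\sum\sigma(j)e^{2\pi ij\lambda}$ we obtain
\begin{align*}
g&=1+24\sum_{j\ge1}\sigma(j)e^{-ju}\big[(ju-1)S(jz)+j^2z^2J(jz)\big],\\
P&=24\sum_{j\ge1}j^2\sigma(j)e^{-ju}\big[ju\,J(jz)-S(jz)\big],\\
R&=24\sum_{j\ge1}j\sigma(j)e^{-ju}\big[(ju-2)S(jz)+j^2z^2J(jz)\big].
\end{align*}
Let $\epsilon=24e^{-u}J(z)>0$ and $\kappa=S(z)/J(z)\in[0,3-z^2/5]$. Separating the terms with $j=1$, write
\begin{align*}
g&=1+\epsilon\big((u-1)\kappa+z^2+\delta_0\big),\\
P&=\epsilon\,(u-\kappa+\delta_1),\\
R&=\epsilon\big((u-2)\kappa+z^2+\delta_2\big).
\end{align*}
By (a) and (b),
\begin{align*}
|\delta_0|&\le\sum_{j\ge2}\sigma(j)e^{-(j-1)u}(3ju-3+j^2\pi^2)<1,\\
u|\delta_1|&\le\sum_{j\ge2}j^2\sigma(j)e^{-(j-1)u}\,u(ju+3)<4.1,\\
|\delta_2|&\le\sum_{j\ge2}j\sigma(j)e^{-(j-1)u}(3ju-6+j^2\pi^2)<1.8.
\end{align*}
Indeed, every term decreases in $u$, so it suffices to take $u=\pi\sqrt3$, where $e^{-u}<0.004334$. There the terms with $j=2$ are less than $0.90$, $3.93$ and $1.72$. Using $\sigma(j)\le j^2$, the remaining terms sum to less than $0.03$, $0.17$ and $0.07$.

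In particular $|\delta_1|<0.76$, so $P>0$. At $z=\pi$ we have $\kappa=0$, so $R>0$. Next,
\begin{align*}
uP+R&\ge\epsilon\,\big(u^2+z^2-2\kappa-5.9\big)>0,\\
uP-R&\ge\epsilon\,\big(u^2-z^2-(2u-2)\kappa-5.9\big)\ge\epsilon\,\big(u^2-6u+6+\tfrac34z^2-5.9\big),
\end{align*}
where the last step uses (a) and $(2u-7)/5>\frac34$. We have
\[
u^2-6u+6+\tfrac34z^2\ge4\pi^2-12\pi+6>7.7.
\]
This is clear for $u\ge2\pi$, and for $u\le2\pi$ it follows from $z^2\ge4\pi^2-u^2$. Hence $|R|\le uP$.

Finally, $2u-1.24\le u^2-4u+2$ for $u\ge\pi\sqrt3$. So (b) and (c) give
\begin{align*}
z^2P+u|R|-2(g-1)&\le\epsilon\,\big[(2u-1.24)z^2+(u^2-4u+2)\kappa+1.8u+2\big]\\
&\le24e^{-u}\big[\sqrt2\,(u^2-4u+2)+0.6u+\tfrac23\big].
\end{align*}
The last expression decreases for $u\ge\pi\sqrt3$ and is less than $1.86$ at $u=\pi\sqrt3$. Thus $z^2P+u|R|<2g$. Multiplying by $P$ and using $R^2\le uP|R|$ gives $z^2P^2+R^2<2gP$.\qed

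\end{document}
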